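\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short microscopic derivation of the Keller-Segel equation]
{A short microscopic derivation of the sub-critical Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ca\~nizares Garc\'ia and Pickl on the
maximal distance between the real and the mean-field trajectories of $N$
Keller-Segel particles in the plane. It covers every chemosensitivity
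$\chi<8\pi$, every cutoff $N^{-\alpha}$ with $\alpha\in(0,1/2)$ and every finite
time interval. Near a typical configuration, the Lipschitz constant of the
$N$-particle force is of order $\log N$ in the maximum norm and of order one in
the Euclidean norm. A Gr\"onwall inequality that uses both bounds loses only a
factor $N^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A population of cells that diffuse, and that attract one another through a
chemical signal, is described by the Keller-Segel equation \cite{KS}. In the
plane it reads
\begin{equation}\label{eq:KS}
  \partial_t\rho=\Delta\rho+\chi\nabla\cdot((k*\rho)\rho),\qquad
  \rho(0,\cdot)=\rho_0,\qquad k(x):=\frac{x}{2\pi|x|^2},
\end{equation}
where $\rho$ is the cell density and $\chi>0$ is the \emph{chemosensitivity}.
Solutions of mass one are global if $\chi<8\pi$ and blow up if $\chi>8\pi$
\cite{BDP,Wei}.

Ca\~nizares Garc\'ia and Pickl \cite{CP} derived \eqref{eq:KS}, for $\chi<8\pi$,
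from $N$ Brownian particles whose pair force $k$ is cut off at distance
$N^{-\alpha}$, $\alpha<1/2$. They showed that, with overwhelming probability,
every particle stays within $N^{-\alpha}$ of its mean-field trajectory. The aim
of this note is a simpler proof of that theorem. The system without cutoff has
been studied in \cite{FJ,BJW,Tardy}, among others; those results concern laws
and empirical measures rather than the maximal distance between trajectories.

The proof in \cite{CP} builds on \cite{BP,LP}. Its main obstacle is that the
local Lipschitz constant of the force is of order $\log N$, so that Gr\"onwall's
inequality on $[0,T]$ costs a factor $N^{CT}$. This is overcome by restarting
the mean-field dynamics at intermediate times, splitting the force into a near
and a far part, and comparing transition densities. Recently Hu, Yang, Chen and
Zhang \cite{HYCZ} extended the estimate to random batch systems, higher
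dimensions and general forces of Coulomb size, assuming a bound on the
mean-field density. Their proof uses the same three devices.

None of the three is needed here. We use instead that the logarithm is absent in
the Euclidean norm. This idea comes from the stability theory of vortex methods,
due to Hald \cite{Hald}, Beale and Majda \cite{BM} and Long \cite{Long}, which
Huang and Liu \cite{HL} applied to the Keller-Segel equation. There the
particles start on a grid, and the maximal distance is reached through discrete
$L^p$ estimates, which for $p\neq2$ rest on the Calder\'on-Zygmund inequality.
Our observation is that the elementary case $p=2$ is enough for all
$\alpha<1/2$, provided that it is used together with the logarithmic bound
(Lemma~\ref{lem:gronwall}). We also shorten the proof of the density bound: a
monotonicity formula of Wei \cite{Wei}, which we reprove, replaces the $L^p$
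theory and the iteration over $p$ used in \cite{CP}. Apart from calculus, we
rely only on Fourier inversion, Bernstein's inequality, It\^o's formula and the
well-posedness of stochastic equations with bounded Lipschitz interaction.

\medskip
\paragraph{\emph{Conditions on the chemosensitivity and the initial density}}
Our standing assumptions are
\begin{equation}\label{eq:data}
  0<\chi<8\pi,\qquad \rho_0\in L^\infty(\R^2),\qquad \rho_0\geq0,\qquad
  \int\rho_0=1.
\end{equation}
The further conditions of \cite{CP} (finite second moment, finite entropy and
$\rho_0\in H^2$) are not used.

\medskip
\paragraph{\emph{Regularisation of the interaction force}}
Fix $\alpha\in(0,1/2)$ and a smooth radial function $\psi:\R^2\to[0,1]$ with
$\psi(x)=0$ for $|x|\leq1$ and $\psi(x)=1$ for $|x|\geq2$. Put\footnote{In
\cite{CP} the force is written as $-\nabla(\phi^1(N^\alpha x))$ for a radial
potential $\phi^1$, of which only the gradient matters. This is our $k^N$ with
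$\psi(x)=-2\pi x\cdot\nabla\phi^1(x)$. The condition $-\Delta\phi^1\geq0$
imposed there makes $\psi$ non-decreasing in $|x|$, so $0\leq\psi\leq1$.}
\[
  \eps:=N^{-\alpha},\qquad k^N(x):=\psi(x/\eps)\,k(x).
\]
Since $k^N(x)=\eps^{-1}k^1(x/\eps)$, we have
\begin{equation}\label{eq:kernel}
  |D^mk^N(x)|\leq C(\eps+|x|)^{-1-m},\qquad m=0,1,2.
\end{equation}
The real trajectory $X^N=(X^1,\dots,X^N)$ and the mean-field trajectory
$Y^N=(Y^1,\dots,Y^N)$ solve
\begin{equation}\label{eq:XY}
  \dd X^N_t=K^N(X^N_t)\,\dd t+\sqrt2\,\dd B_t,\qquad
  \dd Y^N_t=\overline K^N_t(Y^N_t)\,\dd t+\sqrt2\,\dd B_t .
\end{equation}
Here $X^N_0=Y^N_0$ has law $\rho_0^{\otimes N}$, the process $B$ is an
independent standard Brownian motion in $\R^{2N}$, and
\[
  K^N_i(x):=-\frac\chi N\sum_{j\neq i}k^N(x_i-x_j),\qquad
  \overline K^N_{t,i}(x):=-\chi\,(k^N*\rho^N_t)(x_i),
\]
where $\rho^N_t$ is the common law of the $Y^i_t$. From now on the symbols $X^N$
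and $Y^N$ always denote the whole vectors.

Section~\ref{sec:main} contains the theorem, and Section~\ref{sec:solutions} the
two estimates on $\rho^N$ that it requires. After three preliminary results in
Section~\ref{sec:prelim}, the theorem is proved in Section~\ref{sec:proof}. The
estimates on $\rho^N$ are proved in Section~\ref{sec:pde}.

\medskip
\paragraph{\emph{Notation}}
We write $|\cdot|$ for the Euclidean norm on $\R^2$ and the induced matrix norm,
and $\|\cdot\|_p$ for $L^p$ norms. For $v=(v_1,\dots,v_N)\in\R^{2N}$ let
$|v|_\infty:=\max_i|v_i|$ and $|v|_2^2:=\sum_i|v_i|^2$. For a function $h$ on
$\R^2$ and $y\in\R^{2N}$ let
\[
  S_i[h](y):=\frac1N\sum_{j=1}^Nh(y_i-y_j),
\]
so that $K^N_i=-\chi S_i[k^N]$. Positive constants $C,c$ may change from line to
line. They may depend on $\chi$, $\|\rho_0\|_\infty$, $\psi$, the final time $T$
and the fixed exponents, but never on $N$ or $t$. Whenever $\log N$ appears we
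assume $N\geq3$.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm}
Assume \eqref{eq:data}, and let $T>0$, $0<\alpha\leq\beta<1/2$ and
$0<\kappa<1-2\beta$. There is a constant $C$ such that, for all $N$,
\begin{equation}\label{eq:main}
  \PP\Big(\sup_{0\leq t\leq T}|X^N_t-Y^N_t|_\infty\geq N^{-\beta}\Big)
  \leq C\exp(-N^\kappa).
\end{equation}
In particular, for every $\gamma>0$ there is a constant $C_\gamma$ such that,
for all $N$,
\[
  \PP\Big(\sup_{0\leq t\leq T}|X^N_t-Y^N_t|_\infty\geq N^{-\alpha}\Big)
  \leq C_\gamma N^{-\gamma}.
\]
\end{theorem}

The second statement is \cite[Theorem~1]{CP}, with $N_0=1$. Exponents
$\beta>\alpha$ also appear in \cite{HYCZ}, with probability bounds
$C_\gamma N^{-\gamma}$.

The proof runs as follows. The noise cancels in $u=X^N-Y^N$, so
$\dot u_t=A_tu_t+f_t$, where $A_t$ is an average of derivatives of $K^N$ and
$f_t$ is a sampling error of size about $N^{-1/2}$. Iterating this equation
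produces products of $n$ matrices $A_t$. In the maximum norm such a product is
bounded by $(C\log N)^n$. It is also bounded by $\sqrt N\,C^n$, because we can
pass to the Euclidean norm and pay the factor $\sqrt N$ once for the whole
product. The smaller of the two bounds, multiplied by $T^n/n!$, sums to
$N^{o(1)}$.

Propagation of chaos follows as in \cite{CP}.

\begin{corollary}
Let $W_1$ be the Wasserstein distance associated with $|\cdot|_\infty$. Under
the assumptions of Theorem~\ref{thm}, for $1\leq m\leq N$ and $0\leq t\leq T$,
\[
  W_1\big(\mathcal L(X^1_t,\dots,X^m_t),(\rho^N_t)^{\otimes m}\big)
  \leq CN^{-\beta}.
\]
\end{corollary}

\begin{proof}
The left side is at most $\EE|X^N_t-Y^N_t|_\infty$. By \eqref{eq:kernel} we
always have $|X^N_t-Y^N_t|_\infty\leq CN^\alpha$, so this expectation is at most
$N^{-\beta}+CN^\alpha\exp(-N^\kappa)$.
\end{proof}

\section{Properties of solutions}\label{sec:solutions}

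\subsection{Macroscopic equation}
The law $\rho^N$ solves \eqref{eq:KS} with $k^N$ in place of $k$. We need two
bounds that are uniform in $N$. The condition $\chi<8\pi$ enters only through
the first.

\begin{proposition}[$L^\infty$ estimate]\label{prop:bounded}
For all $N$ and $t\geq0$ the law $\rho^N_t$ has a density, and
$\|\rho^N_t\|_\infty\leq C_\chi\|\rho_0\|_\infty$, where $C_\chi$ depends only
on $\chi$.
\end{proposition}

\begin{proposition}[Lipschitz estimate]\label{prop:lipschitz}
For all $N$ and $0<t\leq T$ we have $\|Dk^N*\rho^N_t\|_\infty\leq Ct^{-1/4}$.
\end{proposition}

We shall use the two weights
\[
  l(x):=(\eps+|x|)^{-2},\qquad w(x):=\eps\,(\eps+|x|)^{-3}.
\]
They satisfy $\|w\|_1=\pi$, $\int_{|x|\leq1}l\leq C\log N$, and $l\leq1$ outside
the unit disc. Proposition~\ref{prop:bounded} therefore gives
\begin{equation}\label{eq:weights}
  \|l*\rho^N_t\|_\infty\leq C\log N,\qquad \|w*\rho^N_t\|_\infty\leq C.
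\end{equation}

\subsection{Microscopic equations}
For fixed $N$ the kernel $k^N$ is bounded and Lipschitz. For such kernels both
the particle system and the non-linear equation in \eqref{eq:XY} have unique
global strong solutions \cite[Chapter~I, Section~1]{Sz}. Each $Y^i$ is the same
function of its own initial position and Brownian motion, so the $Y^i$ are
independent and identically distributed.

\section{Preliminary results}\label{sec:prelim}

\subsection{Local Lipschitz bounds in two norms}
The first lemma is deterministic. Its hypotheses concern three empirical
averages, which the law of large numbers will control.

\begin{lemma}\label{lem:lipschitz}
Let $a>0$ and let $y\in\R^{2N}$ satisfy, for all $i$,
\begin{equation}\label{eq:regular}
  S_i[l](y)\leq a\log N,\qquad S_i[w](y)\leq a,\qquad |S_i[Dk^N](y)|\leq a.
\end{equation}
Then, for all $z,v\in\R^{2N}$ with $|z-y|_\infty\leq\eps$,
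\[
  |DK^N(z)v|_\infty\leq Ca\log N\,|v|_\infty,\qquad
  |DK^N(z)v|_2\leq Ca\,|v|_2,
\]
where $C$ depends only on $\chi$ and $\psi$.
\end{lemma}

\begin{proof}
If $|x'-x|\leq2\eps$, then $\eps+|x|\leq3(\eps+|x'|)$. Hence
$l(x')\leq9l(x)$ and $w(x')\leq27w(x)$, and \eqref{eq:kernel} with $m=2$ gives
$|Dk^N(x')-Dk^N(x)|\leq Cw(x)$. So $z$ also satisfies \eqref{eq:regular}, with
$Ca$ in place of $a$. Now
\[
  (DK^N(z)v)_i=-\chi\,S_i[Dk^N](z)\,v_i+\chi\,(Hv)_i,\qquad
  (Hv)_i:=\frac1N\sum_jDk^N(z_i-z_j)\,v_j .
\]
The bound in the maximum norm follows from $|Dk^N|\leq Cl$.

In the Euclidean norm the first term is at most $Ca|v|_2$. The field $k^N$ is
the gradient of an even function, so $H$ is symmetric, and it remains to show
that $|v\cdot Hv|\leq Ca|v|_2^2$. We use a Fourier majorant, as in the large
sieve \cite{Mo}. The function $\eta:=\nabla\cdot k^1$ is smooth and compactly
supported, so $|\hat\eta(\xi)|\leq C(1+|\xi|^2)^{-3/2}$. As $k^1$ is a gradient,
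$\Delta Dk^1=D^2\eta$. Since also $Dk^1\in L^2$, Fourier inversion gives the
first of the identities
\[
  Dk^1(x)=\frac1{4\pi^2}\int\ee^{\ii\xi\cdot x}\,
  \frac{\xi\otimes\xi}{|\xi|^2}\,\hat\eta(\xi)\,\dd\xi,\qquad
  \int\frac{\ee^{\ii\xi\cdot x}\,\dd\xi}{(1+|\xi|^2)^{3/2}}=2\pi\ee^{-|x|}.
\]
The second is the Fourier transform of the Poisson kernel. Put
$V(\xi):=\sum_j\ee^{\ii\xi\cdot z_j/\eps}v_j$. Using
$Dk^N(x)=\eps^{-2}Dk^1(x/\eps)$ we obtain
\begin{align*}
  |v\cdot Hv|
  &=\frac1{4\pi^2N\eps^2}\left|\int\frac{|\xi\cdot V(\xi)|^2}{|\xi|^2}\,
     \hat\eta(\xi)\,\dd\xi\right|\\
  &\leq\frac C{N\eps^2}\int\frac{|V(\xi)|^2\,\dd\xi}{(1+|\xi|^2)^{3/2}}
   =\frac{2\pi C}{N\eps^2}\sum_{i,j}\ee^{-|z_i-z_j|/\eps}\,v_i\cdot v_j .
\end{align*}
Finally, $\eps^{-2}\ee^{-|x|/\eps}\leq Cw(x)$ and
$2|v_i\cdot v_j|\leq|v_i|^2+|v_j|^2$. The last expression is therefore at most
$C\sum_iS_i[w](z)|v_i|^2\leq Ca|v|_2^2$.
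\end{proof}

\subsection{Law of large numbers}
We use Bernstein's inequality \cite[Sections~2.7 and~2.8]{BLM}: if $\Theta_j$
are finitely many independent centred real random variables with
$|\Theta_j|\leq b$ and $\sum_j\EE\Theta_j^2\leq\Sigma$, then
\[
  \PP\Big(\Big|\sum_j\Theta_j\Big|\geq r\Big)
  \leq2\exp\Big(-\frac{r^2}{2\Sigma+2br/3}\Big),\qquad r>0.
\]

\begin{lemma}\label{lem:lln}
Let $\alpha\leq\sigma<1/2$. Let $h$ be a continuous function on $\R^2$, with
values in $\R$, $\R^2$ or $\R^{2\times2}$, such that
$|h(x)|\leq C_0(\eps+|x|)^{-1}$. Then, for each $t\in[0,T]$,
\[
  \PP\Big(\max_i\big|S_i[h](Y^N_t)-(h*\rho^N_t)(Y^i_t)\big|>N^{-\sigma}\Big)
  \leq CN\exp\Big(-\frac{cN^{1-2\sigma}}{\log N}\Big),
\]
where $C$ and $c$ depend on $h$ only through $C_0$.
\end{lemma}

\begin{proof}
By considering the components of $2h$ we may assume that $h$ is scalar, and by
enlarging $C$ that $N$ is large. Fix $i$ and put
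$\Theta_j:=h(Y^i_t-Y^j_t)-(h*\rho^N_t)(Y^i_t)$. The quantity to be estimated is
$N^{-1}\sum_j\Theta_j$. All terms satisfy $|\Theta_j|\leq b:=2C_0N^\alpha$. In
particular $|\Theta_i|\leq r:=N^{1-\sigma}/2$ for large $N$. Conditionally on
$Y^i_t$, the $\Theta_j$ with $j\neq i$ are independent and centred. By
\eqref{eq:weights} their variances are at most
$C_0^2\|l*\rho^N_t\|_\infty\leq C\log N$. Apply Bernstein's inequality with
$\Sigma=CN\log N$, note that $br\leq C_0N$, and sum over $i$.
\end{proof}

\subsection{A Gr\"onwall inequality in two norms}
The next lemma turns the two bounds of Lemma~\ref{lem:lipschitz} into a growth
factor $N^{o(1)}$. It is an elementary substitute for Riesz-Thorin
interpolation.

\begin{lemma}\label{lem:gronwall}
Let $a:[0,\tau]\to[0,\infty)$ and $f:[0,\tau]\to\R^{2N}$ be integrable. Let
$A_t$ be a measurable family of matrices such that, for almost all $t$ and all
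$v\in\R^{2N}$,
\[
  |A_tv|_\infty\leq a(t)\log N\,|v|_\infty,\qquad |A_tv|_2\leq a(t)\,|v|_2 .
\]
If $u$ is continuous and $u_t=\int_0^t(A_su_s+f_s)\,\dd s$ on $[0,\tau]$, then
for every $\theta\in(0,1)$
\[
  \sup_{0\leq t\leq\tau}|u_t|_\infty\leq
  N^{\theta/2}\exp\big(\|a\|_1(\log N)^{1-\theta}\big)
  \int_0^\tau|f_s|_\infty\,\dd s .
\]
\end{lemma}

\begin{proof}
Let $F_t:=\int_0^tf_s\,\dd s$. Iterating the equation gives
\[
  u_t=F_t+\sum_{n\geq1}\int_{t>t_1>\dots>t_n>0}
  A_{t_1}\cdots A_{t_n}F_{t_n}\,\dd t_1\cdots\dd t_n .
\]
Indeed, the integral of $a(t_1)\cdots a(t_n)$ over this simplex is at most
$\|a\|_1^n/n!$, so the remainder after $n$ steps tends to zero. Since
$|v|_\infty\leq|v|_2\leq\sqrt N|v|_\infty$, the two hypotheses give
\[
  |A_{t_1}\cdots A_{t_n}v|_\infty
  \leq a(t_1)\cdots a(t_n)\,\min\big\{(\log N)^n,\sqrt N\big\}\,|v|_\infty .
\]
The minimum is at most the geometric mean $(\log N)^{(1-\theta)n}N^{\theta/2}$.
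Summing the exponential series proves the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By enlarging $C$, it suffices to prove \eqref{eq:main} for large $N$. Fix
$\sigma$ with $\beta<\sigma<(1-\kappa)/2$. The four functions
\[
  k^N,\qquad \eps\,l,\qquad \eps\,w,\qquad \eps\,Dk^N
\]
are bounded by $C(\eps+|x|)^{-1}$. Let $\mathcal G_t$ be the event that, for
each of these functions $h$ and each $i$,
\[
  \big|S_i[h](Y^N_t)-(h*\rho^N_t)(Y^i_t)\big|\leq N^{-\sigma}.
\]
On $\mathcal G_t$ the first function gives
\begin{equation}\label{eq:consistency}
  |K^N(Y^N_t)-\overline K^N_t(Y^N_t)|_\infty\leq\chi N^{-\sigma}.
\end{equation}
For the other three we divide by $\eps\geq N^{-\sigma}$ and use
\eqref{eq:weights} and Proposition~\ref{prop:lipschitz}. This shows that on
$\mathcal G_t$, $0<t\leq T$, the configuration $Y^N_t$ satisfies
\eqref{eq:regular} with $a=Ct^{-1/4}$.

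Let $R:=\int_0^T\mathbf 1_{\mathcal G_t^c}\,\dd t$ be the total exceptional
time. By Markov's inequality, Fubini's theorem and Lemma~\ref{lem:lln},
\[
  \PP(R>1/N)\leq N\int_0^T\PP(\mathcal G_t^c)\,\dd t
  \leq CN^2\exp\Big(-\frac{cN^{1-2\sigma}}{\log N}\Big)\leq C\exp(-N^\kappa).
\]
We now fix a realisation with $R\leq1/N$ and show that $u_t:=X^N_t-Y^N_t$
satisfies $\sup_{t\leq T}|u_t|_\infty<N^{-\beta}$.

At times when $\mathcal G_t$ holds, put
\[
  A_t:=\int_0^1DK^N(Y^N_t+ru_t)\,\dd r,\qquad
  f_t:=K^N(Y^N_t)-\overline K^N_t(Y^N_t).
\]
At all other times, put $A_t:=0$ and $f_t:=K^N(X^N_t)-\overline K^N_t(Y^N_t)$.
In both cases $A_tu_t+f_t=K^N(X^N_t)-\overline K^N_t(Y^N_t)$, so
$u_t=\int_0^t(A_su_s+f_s)\,\dd s$ by \eqref{eq:XY}. Both forces are bounded by
$CN^\alpha$. Together with \eqref{eq:consistency} this yields
\[
  \int_0^T|f_t|_\infty\,\dd t\leq\chi TN^{-\sigma}+CN^\alpha R
  \leq CN^{-\sigma}.
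\]

Let $\tau$ be the largest time in $[0,T]$ such that $|u_t|_\infty\leq\eps$ on
$[0,\tau]$. By Lemma~\ref{lem:lipschitz}, the hypotheses of
Lemma~\ref{lem:gronwall} hold on $[0,\tau]$ with $a(t)=Ct^{-1/4}$. Taking
$\theta:=\sigma-\beta$ we get
\[
  \sup_{0\leq t\leq\tau}|u_t|_\infty
  \leq N^{-\beta}\cdot CN^{-\theta/2}\exp\big(C(\log N)^{1-\theta}\big).
\]
The factor after $N^{-\beta}$ is deterministic and tends to zero. For large $N$
the supremum is therefore strictly smaller than $N^{-\beta}\leq\eps$. Since $u$
is continuous, this forces $\tau=T$, and the theorem follows. \qed

\section{Proofs of Propositions \ref{prop:bounded} and \ref{prop:lipschitz}}
\label{sec:pde}

We write $\rho_t:=\rho^N_t$ and $b_t:=k^N*\rho_t$. The heat kernel
$G_t(x):=(4\pi t)^{-1}\ee^{-|x|^2/4t}$ satisfies
$\|\nabla G_t\|_1\leq t^{-1/2}$ and $\|D^2G_t\|_1\leq Ct^{-1}$. It\^o's formula
for $G_{t-s}(x-Y^1_s)$ gives
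\begin{equation}\label{eq:ito}
  \partial_s(G_{t-s}*\rho_s)=\chi\,\nabla G_{t-s}*(b_s\rho_s),\qquad 0\leq s<t,
\end{equation}
where the convolution on the right includes a scalar product. Integrating in
$s$ we obtain Duhamel's formula, at first as an identity of measures:
\begin{equation}\label{eq:duhamel}
  \rho_t=G_r*\rho_{t-r}+\chi\int_{t-r}^t\nabla G_{t-s}*(b_s\rho_s)\,\dd s,
  \qquad 0<r\leq t.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Fix $N$ and $T$. We first note that $M:=\sup_{t\leq T}\|\rho_t\|_\infty$ is
finite. Regard \eqref{eq:duhamel} with $r=t$ as a linear equation with the given
bounded coefficient $b$. The $n$-th power of its integral operator has norm at
most $(C_N\sqrt T)^n/\Gamma(1+n/2)$, both in total variation and in $L^\infty$
(with the supremum over $t\leq T$). The first bound shows that $\rho$ is the sum
of the Neumann series, and the second that this sum is a bounded function.

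\smallskip
\noindent\emph{Step 1: Wei's monotonicity formula.}
Let $\mu:=\chi/(8\pi)<1$. Fix $x$ and $t$, and put
$g(s):=(G_{t-s}*\rho_s)(x)$ and $r:=t-s$. We have
$\nabla G_r(-p)=pG_r(p)/(2r)$ and $k^N$ is odd, so symmetrising \eqref{eq:ito}
gives
\[
  g'(s)=\frac\chi{4r}\iint\big(pG_r(p)-qG_r(q)\big)\cdot k^N(p-q)\,
  \rho_s(x+p)\rho_s(x+q)\,\dd p\,\dd q .
\]
In the identity
\begin{align*}
  2\big(pG_r(p)-qG_r(q)\big)\cdot(p-q)
  &=\big(G_r(p)+G_r(q)\big)|p-q|^2\\
  &\quad+\big(G_r(p)-G_r(q)\big)\big(|p|^2-|q|^2\big)
\end{align*}
the last term is non-positive, because $G_r$ is radially decreasing. Since
$0\leq\psi\leq1$, it follows that
\[
  \big(pG_r(p)-qG_r(q)\big)\cdot k^N(p-q)\leq\frac{G_r(p)+G_r(q)}{4\pi}.
\]
Hence $g'(s)\leq\mu g(s)/(t-s)$, that is, $(t-s)^\mu g(s)$ is non-increasing.
Moreover $\|G_t*\rho_0\|_\infty\leq\min\{\|\rho_0\|_\infty,t^{-1}\}$. Therefore
\begin{equation}\label{eq:wei}
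  r^\mu\|G_r*\rho_{t-r}\|_\infty\leq t^\mu\|G_t*\rho_0\|_\infty
  \leq\|\rho_0\|_\infty^{1-\mu},\qquad 0<r\leq t.
\end{equation}

\smallskip
\noindent\emph{Step 2: The uniform bound.}
Splitting the convolution at radius $M^{-1/2}$ and using
$|k^N(x)|\leq(2\pi|x|)^{-1}$, we find
\begin{equation}\label{eq:drift}
  \|b_s\|_\infty\leq2\sqrt M,\qquad s\leq T.
\end{equation}
The last term of \eqref{eq:duhamel} is thus bounded by $4\chi\sqrt r\,M^{3/2}$.
This is at most $M/2$ if $r\leq r_0:=(64\chi^2M)^{-1}$. For $t\leq r_0$ we take
$r=t$. For $t>r_0$ we take $r=r_0$ and use \eqref{eq:wei}. Taking the supremum
over $t\leq T$ gives
\[
  M\leq\max\big\{\|\rho_0\|_\infty,\ \|\rho_0\|_\infty^{1-\mu}(64\chi^2M)^\mu\big\}
  +\frac M2 .
\]
As $M<\infty$ and $\mu<1$, this implies $M\leq C_\chi\|\rho_0\|_\infty$, with
$C_\chi$ independent of $N$ and $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
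The H\"older seminorm of exponent $1/2$ satisfies
$[h]_{1/2}^2\leq2\|h\|_\infty\|\nabla h\|_\infty$. Hence
\[
  [G_t*h]_{1/2}\leq Ct^{-1/4}\|h\|_\infty,\qquad
  [\nabla G_t*h]_{1/2}\leq Ct^{-3/4}\|h\|_\infty .
\]
By Proposition~\ref{prop:bounded} and \eqref{eq:drift} we have
$\|b_s\rho_s\|_\infty\leq C$. So \eqref{eq:duhamel} with $r=t$ gives
$[\rho_t]_{1/2}\leq Ct^{-1/4}$ for $0<t\leq T$. The divergence theorem shows
that $\int_{|y|\leq2}Dk^N(y)\,\dd y=\frac12\mathrm{Id}$, and therefore
\begin{align*}
  (Dk^N*\rho_t)(x)
  &=\int_{|y|\leq2}Dk^N(y)\big(\rho_t(x-y)-\rho_t(x)\big)\,\dd y\\
  &\quad+\frac{\rho_t(x)}2\,\mathrm{Id}+\int_{|y|>2}Dk^N(y)\rho_t(x-y)\,\dd y .
\end{align*}
Since $|Dk^N(y)|\leq C|y|^{-2}$, the three terms are bounded by
$C[\rho_t]_{1/2}$, $\|\rho_t\|_\infty$ and $C\|\rho_t\|_1$ respectively. Each is
at most $Ct^{-1/4}$ on $(0,T]$.
\end{proof}

\end{document}
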